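\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Burkholder's inequality with a potential]{A short proof of Burkholder's inequality with a potential and an application to Riesz transforms on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the sharp Feynman--Kac version of Burkholder's $L^p$ inequality, due to Ba\~nuelos and Os\c ekowski. Adding back the energy dissipated by the potential turns the problem into one about two positive scalar processes, and a single It\^o identity then settles all $1<p<\infty$. The argument also allows the dominating process to have an outward drift. As a consequence, the bound $2(p^*-1)$ holds for the Riesz transform $\nabla(a-L)^{-1/2}$ whenever the Bakry--Emery Ricci curvature is at least $-a$, for every $a\geq 0$.
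\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many of the best explicit bounds for singular integrals come from Burkholder's inequality \cite{Bu1,Bu2}. If a martingale $Y$ is differentially subordinate to a martingale $X$, then
\begin{equation}\label{Burk}
\|Y_T\|_p\leq (p^*-1)\|X_T\|_p,\qquad 1<p<\infty,
\end{equation}
where $p^*=\max\{p,p/(p-1)\}$; see \cite{BW,W} for continuous time. Ba\~nuelos and Wang \cite{BW} combined \eqref{Burk} with the Gundy--Varopoulos representation \cite{GV} to bound the vector of Riesz transforms on $\R^n$ by $2(p^*-1)$. This paper concerns the inequality which replaces \eqref{Burk} on a curved space.

Let $M$ be a complete Riemannian manifold and let $\phi\in C^2(M)$. Write
$$L=\Delta-\nabla\phi\cdot\nabla,\qquad \dd\mu=e^{-\phi}\,\dd\mathrm{vol},\qquad \Ric(L)=\Ric+\nabla^2\phi .$$
Bakry \cite{Bak} proved that if $\Ric(L)\geq -a$ for some $a\geq0$, then $R_a^L=\nabla(a-L)^{-1/2}$ is bounded on $L^p(\mu)$. Carbonaro and Dragi\v cevi\'c \cite{CD} obtained the explicit bound $12(p^*-1)$. Li \cite{Li,Li2} represented $R_a^L$ by a process which solves
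$$\dd Z_t=\mathcal{V}_tZ_t\,\dd t+\dd Y_t,$$
where the potential $\mathcal V$ is a non-positive matrix determined by the curvature. As Ba\~nuelos and Baudoin \cite{BB} pointed out, \eqref{Burk} does not apply to $Z$, which is not a martingale. The main theorem of Ba\~nuelos and Os\c ekowski \cite[Theorem 2.2]{BO}, restated as Theorem \ref{main} below, says that \eqref{Burk} nevertheless holds for $Z$ with the same constant. Our aim is to give a simpler proof of it. The logarithmic, weak-type and square-function estimates of \cite{BO} are separate results and are not treated here.

The proof in \cite{BO} needs a special function which increases with $|Z|$, so that the drift contributes with the correct sign, and it consists of two different arguments. For $p<2$, Burkholder's function is written as an integral of weak-type functions, each of which is handled by stopping. For $p>2$, Burkholder's function is not monotone and is replaced by a piecewise defined one. Its majorization and its Hessian bounds in $2n$ variables are quoted from \cite{Bu2,W}. It is then mollified, and the resulting error in the drift term is estimated. Later, Domelevo, Petermichl and \v Skreb \cite{DPS} treated $Z$ by sparse domination. Their method covers weights, jumps and nonnegative submartingales $X$, but it does not give the sharp constant.

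We remove the drift instead of estimating it. In place of $|Z_t|$ we use the larger quantity
$$\zeta_t=\Big(\e^2+|Z_t|^2-2\int_0^t\langle Z_s,\mathcal V_sZ_s\rangle\,\dd s\Big)^{1/2}.$$
The potential cancels from the differential of $\zeta^2$, so no monotonicity is required. Burkholder's original function can then be used for every $p$, as a function of two positive real variables, where it is smooth. The proof needs only basic stochastic calculus. In particular, it does not assume \eqref{Burk} or any property of Burkholder's function.

The same proof permits $X$ to drift away from the origin. The process which models $f$ has such a drift when $a>0$, and we obtain the following.

\begin{theorem}\label{riesz}
Let $a\geq 0$ and suppose that $\Ric(L)\geq -a$. Then for all $f\in C_0^\infty(M)$,
\begin{equation}\label{rieszin}
\|R_a^Lf\|_{L^p(\mu)}\leq 2(p^*-1)\|f\|_{L^p(\mu)},\qquad 1<p<\infty.
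\end{equation}
\end{theorem}

For $a=0$ this is the bound of \cite[Theorem 1.2]{BO}. For $a>0$ it removes the additional factor $1+4\|\tau\|_p$ in that theorem, where $\tau$ is the exit time of Brownian motion from the unit ball of $\R^3$.

In \S\ref{prob} we prove the martingale inequality and its sharpness. In \S\ref{appl} we deduce Theorem \ref{riesz}.

\section{Sharp $L^p$ martingale inequalities}\label{prob}

We work on a filtered probability space satisfying the usual conditions. All semimartingales are continuous, and all stochastic integrals and brackets start from $0$. For a vector process, $[X,X]$ is the sum of the brackets of its coordinates. A semimartingale $Y$ is \emph{differentially subordinate} to $X$ if $|Y_0|\leq|X_0|$ and $[X,X]-[Y,Y]$ is nondecreasing.

By a \emph{local submartingale} we mean a real semimartingale whose finite variation part is nondecreasing. This class is closed under sums, and under stochastic integration of nonnegative continuous adapted integrands.

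Here is the theorem of Ba\~nuelos and Os\c ekowski.

\begin{theorem}\label{main}
Let $X$, $Y$ be continuous $\R^n$-valued martingales with $Y$ differentially subordinate to $X$. Let $\mathcal V$ be a continuous adapted process of symmetric non-positive $n\times n$ matrices, and let $\dd\mathcal M_t=\mathcal V_t\mathcal M_t\,\dd t$, $\mathcal M_0=\mathrm{Id}$. For $a\geq 0$, put
$$Z_t=e^{-at}\mathcal M_t\int_0^te^{as}\mathcal M_s^{-1}\,\dd Y_s.$$
Then
\begin{equation}\label{mainin}
\|Z_T\|_p\leq (p^*-1)\|X_T\|_p,\qquad 1<p<\infty,\quad T\geq0,
\end{equation}
and the constant $p^*-1$ is the best possible.
\end{theorem}

Only the directions of the drifts matter in the proof, so we establish the inequality in the following form.

\begin{theorem}\label{general}
Let $X$, $Z$ be semimartingales with values in Euclidean spaces, of the form
$$\dd X_t=b_t\,\dd t+\dd W_t,\qquad \dd Z_t=c_t\,\dd t+\dd Y_t,$$
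where $W$, $Y$ are continuous local martingales and
\begin{equation}\label{signs}
\langle X_t,b_t\rangle\geq 0\geq \langle Z_t,c_t\rangle,\qquad t\geq 0.
\end{equation}
If $Z$ is differentially subordinate to $X$ and $|X|$ is a submartingale, then \eqref{mainin} holds.
\end{theorem}

The processes of Theorem \ref{main} satisfy these hypotheses. Indeed, $b=0$ and $|X|$ is a submartingale. The product rule gives $c=(\mathcal V-a\,\mathrm{Id})Z$, so \eqref{signs} holds. Finally, $Z_0=0$ and $[Z,Z]=[Y,Y]$.

\subsection{Proof of Theorems \ref{main} and \ref{general}}
For $x,y>0$, put $w=x+y$ and consider Burkholder's function
$$U(x,y)=\big(y-(p-1)x\big)(x+y)^{p-1}=w^p-pxw^{p-1}.$$
We need two facts about it. The first, together with its proof, is Burkholder's \cite{Bu2}. The second is a scalar form of his computation of the second derivative of $U$, arranged so that the first order terms are included.

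\begin{lemma}\label{major}
Let $\alpha_p=p(1-1/p)^{p-1}$. If $p\geq2$, then
$$y^p-(p-1)^px^p\leq \alpha_pU(x,y),\qquad x,y>0.$$
If $1<p<2$, the reverse inequality holds.
\end{lemma}

\begin{proof}
For $p=2$ the two sides are equal. By homogeneity, take $y=1-x$. The left side is then $g(x)=(1-x)^p-(p-1)^px^p$, and the right side, $\alpha_p(1-px)$, is the tangent line to $g$ at $1/p$. For $p\neq2$, the function
$$g''(x)=p(p-1)x^{p-2}\big[(1/x-1)^{p-2}-(p-1)^p\big]$$
changes sign exactly once, at a point $x_0\in(0,1/p)$.

If $p>2$, then $g$ is concave on $[x_0,1]$ and so lies below the tangent there. On $[0,x_0]$ it is convex, so only the endpoint $0$ remains to be checked. There the claim is $1/p\leq(1-1/p)^{p-1}$, which is Bernoulli's inequality. If $p<2$, convexity and concavity are interchanged and Bernoulli's inequality is reversed.
\end{proof}

\begin{lemma}\label{ito}
If $x$, $y$ are strictly positive semimartingales and $w=x+y$, then
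$$\dd U(x,y)=\frac p2\,w^{p-2}\Big\{(p-1)\,\dd(y^2-x^2)-(p-2)\Big(2w\,\dd y+(p-1)\frac xw\,\dd[w,w]\Big)\Big\}.$$
\end{lemma}

\begin{proof}
It\^o's formula for $w^p-pxw^{p-1}$ gives
\begin{align*}
\frac{\dd U(x,y)}{pw^{p-2}}&=w\,\dd y-(p-1)x\,\dd w+\frac{p-1}2\,\dd\big([w,w]-2[x,w]\big)\\
&\qquad-\frac{(p-1)(p-2)}2\,\frac xw\,\dd[w,w].
\end{align*}
Now substitute $[w,w]-2[x,w]=[y,y]-[x,x]$ and
\[
w\,\dd y-(p-1)x\,\dd w=(p-1)(y\,\dd y-x\,\dd x)-(p-2)w\,\dd y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{mainin}]
Let $X$, $Z$ be as in Theorem \ref{general}, with $\|X_T\|_p<\infty$.

\smallskip

\emph{Step 1.} Fix $\e>0$ and define
$$\xi_t=\big(\e^2+|X_t|^2\big)^{1/2},\qquad \zeta_t=\Big(\e^2+|Z_t|^2-2\int_0^t\langle Z_s,c_s\rangle\,\dd s\Big)^{1/2}.$$
By \eqref{signs}, both processes are at least $\e$, and $\zeta\geq|Z|$. Also $\zeta_0\leq\xi_0$. We claim that
\begin{equation}\label{claim}
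\xi^2-\zeta^2,\quad \zeta\quad\text{and}\quad\xi\quad\text{are local submartingales.}
\end{equation}
By It\^o's formula,
\begin{align*}
\dd(\xi^2)&=2\langle X,\dd W\rangle+\dd[X,X]+2\langle X,b\rangle\,\dd t,\\
\dd(\zeta^2)&=2\langle Z,\dd Y\rangle+\dd[Z,Z].
\end{align*}
The claim for $\xi^2-\zeta^2$ follows from the subordination and \eqref{signs}. The martingale part of $\zeta$ is $\int\langle Z/\zeta,\dd Y\rangle$, and $|Z/\zeta|\leq1$. Hence $\dd[\zeta,\zeta]\leq\dd[Y,Y]=\dd[Z,Z]$ by the Cauchy--Schwarz inequality, and the identity
$$2\zeta\,\dd\zeta=\dd(\zeta^2)-\dd[\zeta,\zeta]=2\langle Z,\dd Y\rangle+\dd\big([Z,Z]-[\zeta,\zeta]\big)$$
proves the claim for $\zeta$. The same computation applies to $\xi$, with the additional nonnegative term $2\langle X,b\rangle\,\dd t$.

\smallskip

\emph{Step 2.} Put
\begin{align*}
(x,y)&=(\xi,\zeta), & G&=-U(x,y) &&\text{if }p\geq2,\\
(x,y)&=(\zeta,\xi), & G&=U(x,y) &&\text{if }1<p<2.
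\end{align*}
In both cases $G_0\geq0$, because $\zeta_0\leq\xi_0$, and Lemma \ref{ito} reads
$$\dd G=\frac p2\,w^{p-2}\Big\{(p-1)\,\dd(\xi^2-\zeta^2)+|p-2|\Big(2w\,\dd y+(p-1)\frac xw\,\dd[w,w]\Big)\Big\}.$$
By \eqref{claim}, $G$ is a local submartingale. Thus $G\geq N$, where $N$ is its local martingale part, with $N_0=0$. Lemma \ref{major} now gives
$$(p^*-1)^p\xi^p-\zeta^p\geq\kappa G\geq\kappa N,$$
where $\kappa=\alpha_p$ if $p\geq2$ and $\kappa=\alpha_p(p-1)^{-p}$ if $p<2$.

Let $\tau_k=T\wedge\inf\{t:|N_t|\geq k\}$, so that $\E N_{\tau_k}=0$. Taking expectations, and then using that $|X|$ is a submartingale, we get
$$\|Z_{\tau_k}\|_p\leq\|\zeta_{\tau_k}\|_p\leq(p^*-1)\|\xi_{\tau_k}\|_p\leq(p^*-1)\big(\e+\|X_T\|_p\big).$$
Let $k\to\infty$, using Fatou's lemma, and then let $\e\to0$.
\end{proof}

\begin{proof}[Sharpness]
The constant is already optimal for $n=1$, $a=0$ and $\mathcal V\equiv0$. This is due to Burkholder \cite{Bu1}. For completeness we give a Brownian version of his example, with a stopping rule of the kind used by Az\'ema and Yor \cite{AY}.

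Let $B$ be a real Brownian motion starting from $0$, and let $\ell$ be its local time at $0$. By Tanaka's formula, $D=\ell-|B|$ is a martingale with $[D,D]=[B,B]$. Put $v=1+\ell$ and $F=v^{p-1}(v-p|B|)$. Since $|B|\,\dd\ell=0$, we have $\dd F=pv^{p-1}\dd D$, so $F$ is a local martingale starting from $1$. For $k>1$, let
$$\sigma_k=\inf\{t:p|B_t|=v_t\ \text{ or }\ v_t=k\}.$$
This time is almost surely finite, and $B$, $D$, $F$ are bounded up to it. Since $B=0$ when $v$ first reaches $k$,
\begin{equation}\label{terminal}
v_{\sigma_k}-p|B_{\sigma_k}|=k\,1_{\{v_{\sigma_k}=k\}}.
\end{equation}
Therefore $\E F_{\sigma_k}=1$ gives $\Pro(v_{\sigma_k}=k)=k^{-p}$, and the variable \eqref{terminal} has $L^p$ norm $1$. Moreover, $\Pro(v_{\sigma_k}\geq j)=\Pro(v_{\sigma_j}=j)=j^{-p}$ for $1<j\leq k$, so $\E v_{\sigma_k}^p=1+p\log k$. Using $D-(p-1)|B|=v-p|B|-1$, we conclude that
$$\|B_{\sigma_k}\|_p\to\infty,\qquad \big\|D_{\sigma_k}-(p-1)|B_{\sigma_k}|\big\|_p\leq2.$$
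Hence $\|D_{\sigma_k}\|_p/\|B_{\sigma_k}\|_p\to p-1$ as $k\to\infty$. By bounded convergence, the same holds with $\sigma_k$ replaced by $\sigma_k\wedge T_k$, for large enough constants $T_k$. Each of the two stopped martingales is differentially subordinate to the other, so the constant in \eqref{mainin} is at least $\max\{p-1,(p-1)^{-1}\}=p^*-1$. By Brownian scaling, this is so for every fixed $T>0$.
\end{proof}

This completes the proof of both theorems.

\begin{remark}
The following observation is not needed above, but it explains why the potential costs nothing: \emph{$\zeta$ is the norm of a local martingale with the same bracket as $Y$.} In the setting of Theorem \ref{main}, put
$$h=(\zeta^2-|Z|^2)^{1/2},\qquad \hat Z=(Z,h),\qquad \hat c=(c,h').$$
Then $|\hat Z|=\zeta$, and $\langle\hat Z,\hat c\rangle=0$ because $hh'=-\langle Z,c\rangle$. So the skew-symmetric matrix $K=\zeta^{-2}(\hat c\hat Z^{\top}-\hat Z\hat c^{\top})$ satisfies $K\hat Z=\hat c$. The solution of $O'=-OK$, $O_0=\mathrm{Id}$, is adapted and orthogonal, and $\dd(O\hat Z)=O\,(\dd Y,0)$. Thus $\tilde Y=O\hat Z-\hat Z_0$ is a local martingale in $\R^{n+1}$ with
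$$\tilde Y_0=0,\qquad[\tilde Y,\tilde Y]=[Y,Y],\qquad |Z_t|\leq|\tilde Y_t|+\e\quad\text{for all }t.$$
A reader who takes \eqref{Burk} for granted obtains \eqref{mainin} from these lines and localization alone.

Two earlier ideas are related to this construction. Hausenblas and Seidler \cite{HS} used unitary dilations of deterministic contraction semigroups to estimate stochastic convolutions. Kallenberg and Sztencel \cite{KS} replaced a martingale by a planar one with the same norm and bracket.
\end{remark}

\section{Applications}\label{appl}

\subsection{$L^p$ bounds for Riesz transforms on manifolds}
Assume that $\Ric(L)\geq-a$. The diffusion $(\beta_t)$ generated by $L$ is then conservative and leaves $\mu$ invariant. Let $P_t:T_{\beta_0}M\to T_{\beta_t}M$ be the stochastic parallel transport along it. Let $(\eta_t)$ be an independent real Brownian motion with generator $\partial_y^2$, and let $\tau_0$ be its hitting time of $0$. We write $\E_{x,y}$ for the expectation when $\beta_0=x\in M$ and $\eta_0=y>0$.

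For $f\in C_0^\infty(M)$, put
$$u(x,y)=e^{-y\sqrt{a-L}}f(x)=\E_{x,y}\big[e^{-a\tau_0}f(\beta_{\tau_0})\big].$$
Let $Z$ be the $T_xM$-valued process which starts from $0$, is stopped at $\tau_0$, and until then solves
\begin{equation}\label{defZ}
\dd Z_t=-P_t^{-1}\big(a+\Ric(L)\big)P_tZ_t\,\dd t+P_t^{-1}\nabla u(\beta_t,\eta_t)\,\dd\eta_t.
\end{equation}
As in \cite{BO}, the link with Riesz transforms is Li's representation formula \cite[Theorem 3.2]{Li}, in the corrected form of \cite[Remark 2.1]{BB} and \cite{Li2}. We use only its weak form: for every smooth compactly supported vector field $\omega$,
\begin{equation}\label{repr}
\int_M\langle R_a^Lf,\omega\rangle\,\dd\mu=-2\lim_{y\to\infty}\int_M\E_{x,y}\big\langle P_{\tau_0}Z_{\tau_0},\omega(\beta_{\tau_0})\big\rangle\,\dd\mu(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{riesz}]
Fix $(x,y)$ and let $X_t=u(\beta_{t\wedge\tau_0},\eta_{t\wedge\tau_0})$, so that $|X|\leq\|f\|_\infty$. By the Markov property,
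$$e^{-a(t\wedge\tau_0)}X_t=\E_{x,y}\big[e^{-a\tau_0}f(\beta_{\tau_0})\,\big|\,\F_t\big]$$
is a martingale. Hence $|X|$ is a submartingale, and $X$ has the drift $b_t=aX_t1_{\{t<\tau_0\}}$. Together with \eqref{defZ} and the curvature assumption, this gives \eqref{signs}. For $t<\tau_0$,
$$\dd[Z,Z]_t=2|\nabla u|^2\,\dd t\leq 2\big(|\nabla u|^2+|\partial_yu|^2\big)\,\dd t=\dd[X,X]_t,$$
where the derivatives are evaluated at $(\beta_t,\eta_t)$. So Theorem \ref{general} applies. Letting $T\to\infty$, with Fatou's lemma on the left and bounded convergence on the right, we obtain
$$\E_{x,y}|Z_{\tau_0}|^p\leq(p^*-1)^p\,\E_{x,y}|f(\beta_{\tau_0})|^p.$$
Since $\mu$ is invariant and $\tau_0$ is independent of $\beta$, we have $\int_M\E_{x,y}g(\beta_{\tau_0})\,\dd\mu(x)=\int_Mg\,\dd\mu$ for all measurable $g\geq0$. Thus \eqref{repr} and H\"older's inequality, with $q=p/(p-1)$, yield
$$\Big|\int_M\langle R_a^Lf,\omega\rangle\,\dd\mu\Big|\leq2(p^*-1)\|f\|_{L^p(\mu)}\|\omega\|_{L^q(\mu)}.$$
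Taking the supremum over $\omega$ with $\|\omega\|_{L^q(\mu)}\leq 1$ gives \eqref{rieszin}.
\end{proof}

\end{document}
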